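\documentclass[oneside]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.7cm]{geometry}
\setkomafont{sectioning}{\bfseries}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\V}{\mathbb V}
\newcommand{\Aa}{\mathbb A}
\newcommand{\FF}{\mathcal F}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Cc}{\mathtt C}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

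\title{Uniform concentration of scalar ergodic diffusions: a short proof via local time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the uniform moment and tail bounds of Aeckerle-Willems and Strauch for empirical processes of scalar ergodic diffusions. H\"older's inequality bounds the supremum in terms of one $L^q$ norm of the martingale part of the centred local time. The $q$-th moment of this norm is an integral of moments of real-valued martingales. Chaining, covering numbers and localisation are not needed, and the bounds hold without the entropy and continuity assumptions of the original theorem. As applications, we treat stochastic integrals and the $\sup$-norm risk of the kernel invariant density estimator.
\end{abstract}

\section{Introduction}
To control the maximal error of a nonparametric estimator, one has to control infinitely many sample averages at once. For independent data this requires a restriction on the size of the indexing class, usually an entropy condition, which is then exploited by chaining. \citet{AS} developed a counterpart of this theory for continuously observed scalar ergodic diffusions. Their inequalities hold on the whole real line, allow for an unbounded drift and are explicit in the order of the moment.

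A scalar diffusion has a feature which a finite sample lacks: its empirical measure has a density. We show that this feature gives a direct proof of their main theorem, in which the size of the indexing class plays no role.

\subsection{Framework and main results}
Let $X$ be the stationary solution of
\begin{equation}\label{sde}
\mathrm dX_t=b(X_t)\d t+\sigma(X_t)\d W_t,
\end{equation}
where $W$ is a Brownian motion independent of $X_0$ and the coefficients are as in Definition~\ref{def}. For the two weights $w=1$ and $w=b$, we study
\[
\G_t^w(f):=\frac1{\sqrt t}\int_0^t\big((fw)(X_s)-\E[(fw)(X_0)]\big)\d s,
\qquad
\|\G_t^w\|_\FF:=\sup_{f\in\FF}|\G^w_t(f)|.
\]

\paragraph{Main results}
Theorem~\ref{main} bounds all moments, and hence the tails, of $\|\G_t^1\|_\FF$ and $\|\G_t^b\|_\FF$. It only uses bounds on the $\sup$-norms of the functions in $\FF$, on their $L^2$ norms and on the measure of the sets where they do not vanish. It implies both parts of Theorem~10 of \citet{AS}; see Corollary~\ref{cor:AS} and Remark~\ref{rem:AS}. We refer throughout to the numbering of the arXiv version of that paper.

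\subsection{Techniques and organisation: an overview}
\paragraph{Approaches via chaining}
The original proof constructs a martingale approximation for each $f$ and bounds its increments in $f$. It then divides the line into pieces, applies generic chaining on each piece, sums the results using a maximal inequality for $X$, and evaluates the entropy integrals. The later uniform bounds known to us also rest on chaining. \citet{DST} treat bounded functions of exponentially $\beta$-mixing Markov processes. \citet{CST} apply that result to scalar diffusions, using local time to estimate variances. \citet{HS} combine a Bernstein inequality with majorising measures to obtain bounds which depend on the individual function.

\paragraph{Local time and martingale approximation}
Writing the empirical process as an integral against the centred local time is a classical idea. \citet{VZ} use local time to show that Donsker theorems for scalar diffusions need no entropy condition beyond the existence of the Gaussian limit. Their inequality (1.6), which bounds the empirical process by a $\sup$-norm of the centred local time, is the closest predecessor of our argument. The martingale representation of the centred local time in Section~\ref{sec:lt} is also known; see \citet[Chapters 1 and 4]{Kut}. Integrated against $fw$, it becomes the martingale approximation in Proposition~8 of \citet{AS}, whose proof contains deterministic estimates of the same kind as our Lemma~\ref{lem}.

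\paragraph{Replacing the supremum by an integral}
Passing to the $\sup$-norm of the centred local time only exchanges one supremum for another. Indeed, \citet{AS} deduce their bound on that norm from their Theorem~10. We use the $L^q$ norm in space instead, and we take the moment of the \emph{same} order $q$. Expectation and spatial integration then commute, so that the levels of the local time can be treated one at a time. If the functions live on sets of measure $\Ss$, the price is a factor $\Ss^{-1/q}$, which is bounded once $q\ge\log(1/\Ss)$. Such a logarithmic exponent is familiar from Nemirovski's inequality for sums of random vectors; see \citet{DGVW}.

\paragraph{Organisation and scope}
The complete proof of the main theorem consists of Section~\ref{sec:lt}, Section~\ref{sec:emp} and Appendix~\ref{app:A}. The remaining parts are applications. Section~\ref{sec:si} recovers the companion Theorem~17 of \citet{AS} on stochastic integrals, and only there do we use an entropy condition. Section~\ref{sec:stat} concerns density estimation. Our method is one-dimensional. We do not revisit the results of that paper on general semimartingales or the subexponential variant in its Proposition~11.

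\section{Moment bounds for the centred local time of scalar ergodic diffusions}\label{sec:lt}
We work with the same diffusions as \citet{AS}.

\begin{definition}\label{def}
Fix $A,\gamma>0$, $\Cc\ge1$ and a locally Lipschitz function $\sigma$ with $0<\underline\nu\le|\sigma|\le\overline\nu<\infty$. The class $\Sigma$ consists of the locally Lipschitz functions $b$ such that
\[
|b(x)|\le\Cc(1+|x|)\quad(x\in\R),\qquad
\operatorname{sgn}(x)\,\frac{b(x)}{\sigma^2(x)}\le-\gamma\quad(|x|>A).
\]
\end{definition}

For $b\in\Sigma$, the solution of \eqref{sde} has the invariant density $\rho=m/\sigma^2$, where
\[
m(x)=m(0)\exp\Big(\int_0^x\frac{2b(z)}{\sigma^2(z)}\d z\Big),\qquad\text{so that}\quad m'=2b\rho .
\]
Let $F$ be the distribution function of $\rho$. From now on, $b\in\Sigma$ and $X_0$ has density $\rho$. The letter $\kappa$ denotes constants in $[1,\infty)$ which may change from line to line and depend only on $\Cc,A,\gamma,\underline\nu,\overline\nu$. In particular, all bounds are uniform over $\Sigma$. We write $\|\cdot\|_q$ for the norm of $L^q(\P)$ and $\|\cdot\|_{L^q}$ for the norm with respect to Lebesgue measure.

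We need three standard facts. The first two concern the jointly continuous local time $(L_t^y)$ of $X$; see \citet[Section VI.1]{RY}.
\begin{itemize}
\item[(i)] \emph{Occupation times formula.} Almost surely, for all locally bounded Borel functions $g$,
\[\int_0^tg(X_s)\d s=\int_\R g(y)\,\frac{L_t^y}{\sigma^2(y)}\d y.\]
\item[(ii)] \emph{It\^o--Tanaka formula.} Let $g=g_1+g_2\one_{(y,\infty)}$ with $g_1,g_2\in C^1(\R)$, and let $g'$ be its derivative away from $y$. Almost surely,
\[\int_{X_0}^{X_t}g(x)\d x=\int_0^t(\sigma g)(X_s)\d W_s+\int_0^t\big(bg+\tfrac12\sigma^2g'\big)(X_s)\d s+\tfrac12g_2(y)L_t^y.\]
\item[(iii)] \emph{Burkholder--Davis--Gundy inequality} \citep[Proposition 4.2]{BY}. There is a universal constant $c$ such that $\|N_t\|_q\le c\sqrt q\,\|\langle N\rangle_t^{1/2}\|_q$ for all $q\ge2$ and all continuous martingales $N$ with $N_0=0$.
\end{itemize}

The centred local time will be expressed through the function
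\[
h(x,y):=\frac{2\rho(y)}{m(x)}\big(\one\{x>y\}-F(x)\big),\qquad x,y\in\R.
\]
Put $\eta=0$ if $w=1$ and $\eta=1$ if $w=b$. The following estimates are elementary consequences of Definition~\ref{def}. They are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem}
\textup{(a)} For $y\in\R$ and $q\ge1$, we have $\rho(y)\le\kappa\e^{-2\gamma|y|}$ and $\|1+|X_0|\|_q\le\kappa q$.

\noindent\textup{(b)} For $w\in\{1,b\}$ and $x\in\R$,
\[
\sup_{y\in\R}|w(y)h(x,y)|\le\kappa(1+|x|)^\eta,\qquad\int_\R|w(y)h(x,y)|\d y\le\kappa .
\]
\end{lemma}

Define $R_t(y)$ and $M_t(y)$ by
\begin{equation}\label{dec}
R_t(y):=\int_{X_0}^{X_t}h(x,y)\d x,\qquad
\frac{L_t^y}{\sigma^2(y)}-t\rho(y)=M_t(y)+R_t(y).
\end{equation}
These definitions are pathwise, so both terms are jointly measurable in $(\omega,y)$.

\begin{proposition}\label{prop}
For every $y\in\R$ and $t>0$, almost surely,
\begin{equation}\label{mart}
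M_t(y)=-\int_0^th(X_s,y)\sigma(X_s)\d W_s .
\end{equation}
Moreover, for $w\in\{1,b\}$ and $q\ge2$,
\begin{equation}\label{Lq}
\big(\E\big[\|wM_t\|_{L^q}^q\big]\big)^{1/q}\le\kappa\sqrt t\,q^{\eta+1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $y$. The function $g=h(\cdot,y)$ has the form required in (ii), with $g_2(y)=2/\sigma^2(y)$. Away from $y$ we have $(mg)'=-2\rho(y)\rho$. Since $m=\sigma^2\rho$ and $m'=2b\rho$, this reads $bg+\frac12\sigma^2g'=-\rho(y)$. Hence (ii) gives \eqref{mart}.

By (iii), Jensen's inequality for the time average and stationarity,
\[
\E|M_t(y)|^q\le(c\overline\nu\sqrt{qt})^q\;\E\Big[\Big(\frac1t\int_0^th^2(X_s,y)\d s\Big)^{q/2}\Big]
\le(c\overline\nu\sqrt{qt})^q\;\E|h(X_0,y)|^q .
\]
Multiply by $|w(y)|^q$ and integrate over $y$. The two bounds in Lemma~\ref{lem}(b) give $\int|w(y)h(x,y)|^q\d y\le\kappa^q(1+|x|)^{\eta q}$. Thus, by Tonelli's theorem and Lemma~\ref{lem}(a),
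\[
\E\big[\|wM_t\|_{L^q}^q\big]\le(\kappa\sqrt{qt})^q\,\E\big[(1+|X_0|)^{\eta q}\big]\le\big(\kappa\sqrt t\,q^{\eta+1/2}\big)^q.\qedhere
\]
\end{proof}

\section{Uniform concentration inequalities}
\subsection{Empirical processes}\label{sec:emp}
We impose the following condition on the indexing class.

\begin{assumption}\label{A1}
$\FF$ is a countable class of Borel functions, and there are $U,\V,\Ss>0$ such that each $f\in\FF$ satisfies $|f|\le U$ and $\|f\|_{L^2}\le\V$, and vanishes outside a set of Lebesgue measure at most $\Ss$. This set may depend on $f$.
\end{assumption}

\begin{theorem}\label{main}
Under Assumption~\ref{A1}, put $\ell:=\log(1+1/\Ss)$. For all $b\in\Sigma$, $t>0$ and $p\ge1$,
\begin{align}
\big(\E\big[\|\G_t^1\|_\FF^p\big]\big)^{1/p}&\le\kappa\Big(\V\sqrt\Ss\,(p+\ell)^{1/2}+\frac{U\Ss p}{\sqrt t}\Big),\tag{I}\label{I}\\
\big(\E\big[\|\G_t^b\|_\FF^p\big]\big)^{1/p}&\le\kappa\Big(\V\sqrt\Ss\,(p+\ell)^{3/2}+\frac{Up}{\sqrt t}\Big).\tag{II}\label{II}
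\end{align}
If $B_t^w(p)$ denotes the respective right-hand side, then $\P\big(\|\G_t^w\|_\FF\ge\e B_t^w(u)\big)\le\e^{-u}$ for all $u\ge1$.
\end{theorem}

\begin{proof}
Let $q:=p+1+\ell\ge2$, and let $q'\le2$ be its conjugate exponent. Since $\Ss^{-1/q}\le\e^{\ell/q}\le\e$, H\"older's inequality gives
\[
\|f\|_{L^{q'}}\le\Ss^{1/2-1/q}\|f\|_{L^2}\le\e\,\V\sqrt\Ss,\qquad f\in\FF .
\]
By Lemma~\ref{lem}(b), using the first bound if $w=1$ and the second if $w=b$,
\[
\int_\R|fwR_t|\d y\le|X_t-X_0|\,\sup_{x\in\R}\int_\R|f(y)w(y)h(x,y)|\d y\le\kappa U\Ss^{1-\eta}|X_t-X_0| .
\]
By (i) and \eqref{dec}, we have $\sqrt t\,\G_t^w(f)=\int fw(M_t+R_t)\d y$. Another application of H\"older's inequality shows that, almost surely,
\begin{equation}\label{path}
\sqrt t\,\|\G_t^w\|_\FF\le\e\,\V\sqrt\Ss\,\|wM_t\|_{L^q}+\kappa U\Ss^{1-\eta}|X_t-X_0| .
\end{equation}
Now take $L^p(\P)$ norms. As $p\le q\le2(p+\ell)$, inequality \eqref{Lq} bounds the norm of $\|wM_t\|_{L^q}$ by $\kappa\sqrt t\,(p+\ell)^{\eta+1/2}$. By stationarity and Lemma~\ref{lem}(a), $\|X_t-X_0\|_p\le\kappa p$. This proves \eqref{I} and \eqref{II}. The tail bound is Markov's inequality with $p=u$.
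\end{proof}

Countability only serves to make the supremum measurable. The right-hand side of \eqref{path} dominates $\sqrt t\,|\G_t^w(f)|$ simultaneously for all Borel functions obeying the three bounds in Assumption~\ref{A1}.

In addition to Assumption~\ref{A1}, \citet{AS} require that $\V\le\sqrt\Ss$, that each $f\in\FF$ is continuous and supported in an interval of length $\Ss$, and the following.

\begin{assumption}\label{A2}
There are $\Aa>\e^2$ and $v\ge2$ such that, for every probability measure $Q$ and every $\ep\in(0,1)$, the class $\FF$ is covered by at most $(\Aa/\ep)^v$ balls of radius $\ep$ in $L^2(Q)$.
\end{assumption}

Their bounds are derived for $p,t\ge1$. They involve a constant $\Lambda\ge1$ and the quantity
\[
D:=\log\Big(\frac{\Aa}{\V}\sqrt{\Ss+p\Lambda t}\Big).
\]

\begin{corollary}\label{cor:AS}
Suppose that Assumption~\ref{A1} holds with $\V\le\sqrt\Ss$. For any $\Aa,\Lambda,p,t\ge1$,
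\begin{align*}
\sup_{b\in\Sigma}\big(\E\big[\|\G_t^1\|_\FF^p\big]\big)^{1/p}&\le\kappa\Big(\V\sqrt\Ss\,\big(D^{1/2}+p^{1/2}\big)+\frac{U\Ss p}{\sqrt t}\Big),\\
\sup_{b\in\Sigma}\big(\E\big[\|\G_t^b\|_\FF^p\big]\big)^{1/p}&\le\kappa\Big(\V\sqrt\Ss\,\big(D^{3/2}+p^{3/2}\big)+\frac{Up}{\sqrt t}\Big).
\end{align*}
\end{corollary}

\begin{proof}
We have $D\ge\log\sqrt{(\Ss+1)/\Ss}=\ell/2$. Apply Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{rem:AS}
Corollary~\ref{cor:AS} contains Theorem~10 of \citet{AS}. Each term above occurs in the bounds $\Phi_t(p)$ and $\Phi_t^b(p)$ of that theorem, with $vD$ in place of $D$. Those bounds have further nonnegative terms, among them a localisation error.

As for the constants, their coefficients $\Pi_1$, $\Pi_2/U$, $\Pi_1^b$ and $\Pi_2^b/U$ are bounded below by positive multiples, independent of $b,\FF,p,t$, of the constant $K(\Cc,A,\gamma,\overline\nu,\underline\nu)$ in their Proposition~8. This constant is an unspecified upper bound and may be enlarged. Choosing it large enough, in terms of the same five parameters, gives their two inequalities as stated.
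\end{remark}

\subsection{Stochastic integrals}\label{sec:si}
Drift estimation leads to the process
\[
\mathbb H_t(f):=\frac1{\sqrt t}\int_0^tf(X_s)\d X_s-\sqrt t\,\E[(fb)(X_0)]=\G_t^b(f)+I_t(f),
\]
where $I_t(f):=t^{-1/2}\int_0^t(f\sigma)(X_s)\d W_s$. The first summand is covered by \eqref{II}. The second is not an integral against the occupation measure, and for it we use Assumption~\ref{A2}. The proof of the following bound is in Appendix~\ref{app:B}.

\begin{proposition}\label{prop:si}
Under Assumptions~\ref{A1} and~\ref{A2}, let $t>0$, $p\ge1$ and $r:=p+\log(\Aa/(\V\wedge1))$. Then
\[
\big(\E\big[\|I_t\|_\FF^p\big]\big)^{1/p}\le\kappa\,\e^{4v}\,\V\Big(\sqrt r+\frac r{\sqrt t}\Big).
\]
\end{proposition}

If $\V\le\sqrt\Ss$ and $t\ge1$, then $r\le p+D$. With Corollary~\ref{cor:AS}, we obtain
\[
\big(\E\big[\|\mathbb H_t\|_\FF^p\big]\big)^{1/p}\le\kappa\,\e^{4v}\Big(\V\sqrt\Ss\,(p+D)^{3/2}+\V\sqrt{p+D}+\frac{Up+\V(p+D)}{\sqrt t}\Big).
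\]
This implies Theorem~17 of \citet{AS}, whose constant also depends on $U$ and $v$. That theorem assumes $\sigma^2\equiv1$ and has the larger factor $t^{-1/4}$ in front of $\V(p+D)$.

\section{A statistical application}\label{sec:stat}
Let $\varphi$ be continuous and supported in $[-1/2,1/2]$, with $\int\varphi=1$. The kernel estimator of $\rho$ with bandwidth $\delta>0$ is
\[
\hat\rho_{t,\delta}(x):=\frac1{t\delta}\int_0^t\varphi\Big(\frac{x-X_s}\delta\Big)\d s .
\]
Theorem~\ref{main} yields the following version of Corollary~13 of \citet{AS}.

\begin{corollary}
Let $\beta>0$, and let $l$ be the largest integer smaller than $\beta$. Suppose that $\rho$ is $l$ times differentiable with $|\rho^{(l)}(x)-\rho^{(l)}(y)|\le\mathcal L|x-y|^{\beta-l}$, and that $\int u^k\varphi(u)\d u=0$ for $1\le k\le l$. Then, for $t>0$ and $p\ge1$,
\[
\big(\E\big[\|\hat\rho_{t,\delta}-\rho\|_\infty^p\big]\big)^{1/p}
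\le\kappa\|\varphi\|_\infty\bigg(\sqrt{\frac{p+\log(1+1/\delta)}t}+\frac pt\bigg)+\frac{\mathcal L\delta^\beta}{l!}\int|u|^\beta|\varphi(u)|\d u .
\]
\end{corollary}

\begin{proof}
The class $\FF=\{\varphi((x-\cdot)/\delta):x\in\mathbb Q\}$ satisfies Assumption~\ref{A1} with $U=\|\varphi\|_\infty$, $\Ss=\delta$ and $\V=U\sqrt\delta$. By continuity in $x$, $\|\hat\rho_{t,\delta}-\E\hat\rho_{t,\delta}\|_\infty=\|\G_t^1\|_\FF/(\delta\sqrt t)$, so \eqref{I} gives the first term. The second term bounds the bias $\int\varphi(u)(\rho(x-\delta u)-\rho(x))\d u$, by Taylor's formula.
\end{proof}

\appendix
\section{Proofs for Section \ref{sec:lt}}\label{app:A}
\begin{proof}[Proof of Lemma~\ref{lem}]
Definition~\ref{def} gives $\operatorname{sgn}(z)b(z)/\sigma^2(z)\le-\gamma+\kappa\one\{|z|\le A\}$. Integrating this between $x$ and $y$, and using $\rho\le\underline\nu^{-2}m$, we get
\begin{equation}\label{decay}
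\rho(y)\le\kappa\,m(x)\,\e^{-2\gamma|y-x|}\qquad\text{if }0\le x\le y\ \text{ or }\ y\le x\le0 .
\end{equation}

(a) On $[0,1]$ we have $|b|/\sigma^2\le\kappa$, so $1\ge\int_0^1\rho\ge m(0)/\kappa$. Thus \eqref{decay} with $x=0$ yields the bound on $\rho$. It follows that $\E[\e^{\gamma|X_0|}]\le\kappa$, and the inequality $z^q\le(q/\gamma)^q\e^{\gamma z}$ for $z\ge0$ gives the moment bound.

(b) Let $x\ge0$. Integrating \eqref{decay} over $y\ge x$ shows that $1-F(x)\le\kappa m(x)$. Distinguishing $y<x$ from $y\ge x$, we obtain
\begin{equation}\label{hbound}
|h(x,y)|\le\kappa\rho(y)+\frac{2\rho(y)}{m(x)}\one\{y\ge x\}\le\kappa\big(\e^{-2\gamma|y|}+\e^{-2\gamma|y-x|}\big).
\end{equation}
This proves both claims for $w=1$. It also proves the first claim for $w=b$, because
\[|b(y)|\le\Cc(1+|y|)\le\Cc(1+|x|)(1+|y-x|).\]
For the second claim, note that $b<0$ on $(A,\infty)$, so that $|b|\le-b+2\Cc(1+A)$ on $[0,\infty)$. As $2b\rho=m'$ and $m$ vanishes at infinity,
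\[
\int_x^\infty2|b|\rho\d y\le m(x)+4\Cc(1+A)(1-F(x))\le\kappa m(x).
\]
Moreover, $\int_\R|b|\rho\d y\le\kappa$ by (a). The first inequality in \eqref{hbound} now gives $\int|b(y)h(x,y)|\d y\le\kappa$.

For $x<0$ the argument is the same, with $F(x)\le\kappa m(x)$, with $\one\{y\le x\}$ in \eqref{hbound}, and with $|b|\le b+2\Cc(1+A)$ on $(-\infty,0]$.
\end{proof}

\section{Proofs for Section \ref{sec:si}}\label{app:B}
\begin{proof}[Proof of Proposition~\ref{prop:si}]
Let $Q$ be the standard Cauchy distribution, and put $\psi(q):=\sqrt q+q/\sqrt t$.

\medskip\noindent\emph{Moments of a single integral.}
Let $q\ge2$ and $Y:=L_t^y/t$. The function $h$ is bounded, so \eqref{dec}, \eqref{mart}, (iii) and Lemma~\ref{lem} give
\[\|Y\|_q\le\kappa\big(1+\sqrt{q/t}+q/t\big)\le\kappa(1+q/t).\]
Both $M_t(y)$ and $R_t(y)$ have mean zero, the latter by stationarity. Hence $\E Y=m(y)\le\kappa\e^{-2\gamma|y|}$. By the Cauchy--Schwarz inequality,
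\[
\|Y\|_q\le(\E Y)^{\frac1{2q}}\,\|Y\|_{2q-1}^{1-\frac1{2q}}\le\kappa(1+q/t)\,\e^{-\gamma|y|/q}.
\]
For bounded Borel $g$, we have $\langle\int_0^\cdot(g\sigma)(X_s)\d W_s\rangle_t=\int g^2(y)L_t^y\d y$ by (i). Therefore (iii) and Minkowski's integral inequality yield
\[
\|I_t(g)\|_q^2\le c^2q\int g^2(y)\,\|L_t^y/t\|_{q/2}\d y\le\kappa\,\psi^2(q)\int g^2(y)\,\e^{-\gamma|y|/q}\d y .
\]
Since $\e^{-\gamma|y|/q}\le\min\{1,\kappa q^2/(1+y^2)\}$, we conclude that
\begin{equation}\label{incr}
\|I_t(g)\|_q\le\kappa\,\psi(q)\min\big\{\|g\|_{L^2},\ q\|g\|_{L^2(Q)}\big\}.
\end{equation}

\medskip\noindent\emph{Passing to the supremum.}
We use the classical dyadic chaining argument. For $j\ge0$, set $q_j:=r+j\ge\max\{p,2\}$ and $\ep_j:=2^{-j}(\V\wedge1)/r$. Assumption~\ref{A2} provides an $\ep_j$-net $\FF_j\subset\FF$ in $L^2(Q)$ with
\[|\FF_j|\le(2\Aa/\ep_j)^v\le\e^{v(r+\log r+j)}\le\e^{2vq_j}.\]
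Let $\pi_jf$ be a point of $\FF_j$ nearest to $f$. By \eqref{incr}, $I_t(\pi_jf)\to I_t(f)$ in $L^2(\P)$. As $\FF$ is countable, almost surely
\[
\|I_t\|_\FF\le\max_{f\in\FF_0}|I_t(f)|+\sum_{j\ge1}\max_{f\in\FF}|I_t(\pi_jf-\pi_{j-1}f)| .
\]
For $j\ge1$, the $j$-th maximum involves at most $\e^{4vq_j}$ functions, each of $L^2(Q)$ norm at most $3\ep_j$. For any $n$ random variables, $\|\max_i|Z_i|\|_p\le n^{1/q_j}\max_i\|Z_i\|_{q_j}$. We use the first bound in \eqref{incr} at level $0$ and the second at all other levels, which gives
\[
\big(\E\big[\|I_t\|_\FF^p\big]\big)^{1/p}\le\kappa\,\e^{4v}\Big(\psi(r)\V+\sum_{j\ge1}\psi(q_j)\,q_j\,\ep_j\Big).
\]
Finally, $q_j\le(1+j)r$ implies $\psi(q_j)q_j\ep_j\le(1+j)^22^{-j}\psi(r)\V$. Summing over $j$ completes the proof.
\end{proof}

\end{document}
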